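# Absence of static saturation in non-Abelian chiral instabilities and the sphaleron rate at large imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chiral Langevin theory of soft SU($N_c$) gauge fields analytically, far beyond linear response. We prove that the chiral instability cannot end in a stable static field. Every bounded static solution in infinite volume has a mode whose growth rate exceeds 5% of the maximal growth rate around the vacuum. On the lattice, at weak noise, this forces the Chern–Simons number to drift at a rate at least of order $\mu_5^4$, uniformly in the volume. If the magnetic energy saturates below the cutoff scale, the sphaleron rate grows at least linearly with the chiral density $n_5$. In a large box scaled with the unstable wavelength, and for saturation at the natural energy scale, we obtain the sharp law $\mu_5^5$ for the drift and the lower bound $n_5^{4/3}$ for the sphaleron rate, both up to logarithms. Finally, no linearly stable state of the noiseless theory retains an extensive chiral charge or field energy.

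## 1 Introduction

The rate at which a plasma converts fermion chirality into gauge field topology matters for the early Universe [1], for the chiral magnetic effect in heavy-ion collisions [2], and for the friction on a rolling axion [3]. For a small chiral chemical potential $\mu_5$, it is fixed by the equilibrium sphaleron rate. For large $\mu_5$ the soft gauge fields become unstable [4], and the rate depends on how their self-interaction stops the growth.

What is known about this regime comes from simulations. Moore found that the drift of the Chern–Simons number is linear at moderate bias and then turns upward [5]. Akamatsu, Rothkopf and Yamamoto [6] simulated the chiral Langevin theory [7], an extension of Bödeker's effective theory [8]. They observed a saturation of the field energy, a drift roughly proportional to $n_5$, and a sphaleron rate that rises linearly with $n_5$ over a limited range. The final state was beyond their reach. Later simulations with dynamical fermions found that topological transitions absorb most of the chirality [9], and simulations with an axion found that self-interactions moderate the instability [10]. Recent work on warm inflation stresses that the response at large bias remains unknown [11, 12]. Ref. [12] considers responses both weaker and stronger than linear.

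The difficulty is that a large imbalance makes thermal noise relatively weak. If the fields could settle into a stable condensate, further transitions would need thermal activation, and a stronger drive could give an exponentially *smaller* drift. Condensates do exist. The homogeneous isotropic one has a tensor instability [13], and its possible stabilization is still under study [14]. We know of no earlier result that covers general inhomogeneous, multicolor fields.

In this paper we show that all such condensates are unstable, and we derive the consequences for the drift $v$ and the sphaleron rate $\Gamma$. Let $\sigma_c$ be the color conductivity, and define

$$
\kappa=\frac{N_fg^2\mu_5}{4\pi^2},\qquad \theta=g^2T,\qquad \varepsilon=\frac{\theta}{\kappa}.
$$

For small $\varepsilon$, and under the conditions stated in Theorems 4 and 5, we obtain

$$
\sigma_c v\gtrsim\theta\kappa^4,\qquad \sigma_c\Gamma\gtrsim\theta^2\kappa^3\qquad\text{(uniformly in the volume)},
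$$

$$
\frac{\kappa^5}{\ln^2(1/\varepsilon)}\lesssim\sigma_cv\lesssim\kappa^5,\qquad \sigma_c\Gamma\gtrsim\frac{\theta\kappa^4}{\ln^2(1/\varepsilon)}\qquad\text{(at fixed box size and spacing in units of }1/\kappa).
$$

These stationary bounds assume that the energy saturates. We also give a bound on the charge transferred after switching on the imbalance, which needs no such assumption.

The use of variations built from the field strength goes back to Bourguignon, Lawson and Simons [15]. Stern used it to show that stable Yang–Mills fields on closed three-manifolds of nonnegative Ricci curvature have parallel curvature [16]. That argument fails at $\kappa\neq0$. Our main new step is a pair of modulated variations, of helicity two and zero, which cannot both be stable.

Section 2 treats static fields in the continuum. Section 3 carries the instability over to the lattice. The bounds on $v$ and $\Gamma$ are derived in Sec. 4, and Sec. 5 discusses their scope.

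## 2 Static states of the chiral Langevin theory in continuum

### 2.1 Effective theory and second variation

We absorb $g$ into the gauge field, so that $D=\partial+[A,\cdot\,]$, and use the inner product $(X,Y)=-2\,\mathrm{tr}\,XY$ on $\mathfrak{su}(N_c)$. The effective theory [7] reads

$$
\sigma_c\partial_tA=-D\times B+\kappa B+\zeta,\qquad \langle\zeta^a_i(x)\zeta^b_j(y)\rangle=2\sigma_c\theta\,\delta^{ab}\delta_{ij}\delta^{(4)}(x-y). \tag{2.1}
$$

Our signs are such that $\delta N_{\rm CS}=\frac1{8\pi^2}\int(B_i,\delta A_i)$ and $N_5+2N_fN_{\rm CS}$ is conserved. By parity we may take $\kappa\ge0$. Except in Sec. 2.4, $\kappa$ is held fixed, since it changes much more slowly than the fields. Positive constants $c,C$ may change from line to line and depend only on $N_c$, unless we say otherwise.

A *static solution* is a smooth field with

$$
D\times B=\kappa B .
$$

It is *bounded* if $\sup|B|<\infty$. No decay or symmetry is assumed. Perturbations $h$ obey $\sigma_c\partial_th=-\mathsf Lh$, where $\mathsf L$ has the quadratic form

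$$
q(h)=\int d^3x\,\Big\{|D\times h|^2-\kappa\,(h_i,(D\times h)_i)+\epsilon_{ijk}(B_i,[h_j,h_k])\Big\}. \tag{2.2}
$$

The solution is *stable* if $q(h)\ge0$ for all compactly supported $h$. For complex $h$ we set $q(h)=q(\mathrm{Re}\,h)+q(\mathrm{Im}\,h)$. Around the vacuum, $\inf q(h)/\|h\|^2=-\kappa^2/4$.

We need three standard tools.

*Bochner identity.* Put $d=(B_1,[B_2,B_3])$, so that $(B_i,[B_l,B_m])=\epsilon_{ilm}d$. We have $|D\times B|^2=|DB|^2-(D_jB_k,D_kB_j)$. Integrate the last term by parts, using $D\cdot B=0$ and $[D_j,D_k]=\epsilon_{jkm}[B_m,\cdot\,]$. For a static solution and a decaying weight $\chi$, this gives

$$
\int\chi^2\big(|DB|^2+6d-\kappa^2|B|^2\big)=-2\int\chi\,\partial_j\chi\,(B_k,D_kB_j). \tag{2.3}
$$

*Compactness.* In the complete axial gauge about any point, $A$ is an integral of $B$ along coordinate lines. It is therefore locally bounded and as regular as $B$. The ordinary divergence and curl of $B$ are polynomials in $A$ and $B$. Interior estimates for the Laplacian then bound a Hölder norm of $B$ and, by iteration, all derivatives.

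It follows that $DB$ is bounded on a bounded solution. Moreover, a sequence of solutions on balls exhausting $\mathbb R^3$, with uniformly bounded $\kappa$ and $|B|$, has a subsequence that converges smoothly on compact sets, up to gauge. Stability passes to the limit.

*Doubling* [17]. Let $m\ge0$ be a bounded function, $m(x)>0$ and $r>0$. There is a point $y$ with

$$
m(y)\ge m(x),\qquad |y-x|\le \frac{2r}{m(x)},\qquad m(z)\le2m(y)\ \text{ for }\ |z-y|\le \frac r{m(y)}. \tag{2.4}
$$

To find it, start at $x$ and move to a point violating the last condition whenever one exists. Each move doubles $m$, so the process stops, and the steps are bounded by a geometric series.

### 2.2 Static fields with chiral imbalance

**Theorem 1.** *Every bounded static solution on $\mathbb R^3$ with $\kappa>0$ satisfies*

$$
\inf_h\frac{q(h)}{\|h\|^2}\le-\frac{13}{950}\,\kappa^2<-\frac{\kappa^2}{74}.
$$

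*Proof.* The case $B=0$ is the vacuum instability. Otherwise choose units with $\kappa=2$. The field equation and $D\cdot B=0$ give

$$
D_jB_l=\epsilon_{jlm}B_m+W_{jl},\qquad |DB|^2=2|B|^2+|W|^2,
$$

where $W$ is symmetric and traceless. Take $\chi=\exp(-\eta\sqrt{1+|x|^2})$, so that $|\nabla\chi|\le\eta\chi$, and define

$$
\overline u=\frac{3\int\chi^2u}{\int\chi^2|B|^2},\qquad s=\overline{|W|^2}.
$$

In this proof $O(\eta)$ terms may depend on $\sup|B|$. Since $|d|\le C|B|^3$, Eq. (2.3) shows that $s$ stays bounded as $\eta\to0$, and that

$$
\overline d=1-\frac s6+O(\eta). \tag{2.5}
$$

Our trial fields are

$$
h_i=\chi\,e^{ik\cdot x}X_{il}B_l ,
$$

with $X$ a constant complex $3\times3$ matrix. Their covariant curl is

$$
(D\times h)_i=\chi e^{ik\cdot x}\big(Y_{im}B_m+\epsilon_{ijn}X_{nl}W_{jl}\big)+O(\eta\chi|B|),
$$

$$
Y_{im}=i\epsilon_{ijn}k_jX_{nm}+\delta_{im}\,\mathrm{tr}X-X_{mi}. \tag{2.6}
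$$

The last term in (2.2) has the integrand $\chi^2d\,\big(|\mathrm{tr}X|^2-\mathrm{tr}\,X^*X\big)$, where the star denotes complex conjugation without transposition.

Now replace $(X,k)$ by $(OXO^T,Ok)$ and average over all rotations $O$. This replaces each moment of the background by its isotropic part:

$$
\overline{(B_l,B_m)}\to\delta_{lm},\qquad \overline{(B_m,W_{jl})}\to0,
$$

$$
\overline{(W_{jl},W_{np})}\to\frac s5\Big(\tfrac12\delta_{jn}\delta_{lp}+\tfrac12\delta_{jp}\delta_{ln}-\tfrac13\delta_{jl}\delta_{np}\Big).
$$

The mixed moment vanishes because the only isotropic tensor of rank three is antisymmetric. The square of the $W$ term in the curl becomes

$$
\frac s{30}\big(7|X|^2-3|\mathrm{tr}X|^2+2\,\mathrm{tr}\,X^*X\big).
$$

In units of $\frac13\int\chi^2|B|^2$, the mean of $\|h\|^2$ is $|X|^2$. Using (2.5), the mean of $q(h)$ is, up to $O(\eta)$,

$$
\bar q=|Y|^2-2\,\mathrm{Re}\,\mathrm{tr}\,X^\dagger Y+|\mathrm{tr}X|^2-\mathrm{tr}\,X^*X+\frac s{30}\big(7|X|^2+7\,\mathrm{tr}\,X^*X-8|\mathrm{tr}X|^2\big). \tag{2.7}
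$$

The background now enters only through the number $s$. We make two choices, both with $k$ along $\hat z$.

*Helicity two.* Take $X=ee^T$ with $e=(1,i,0)/\sqrt2$, and $|k|=2$. Then $Y=X$, $\mathrm{tr}X=0$ and $|X|^2=\mathrm{tr}\,X^*X=1$. Hence

$$
\bar q_2=-2+\frac{7s}{15}.
$$

*Helicity zero.* Take $|k|=3/5$ and

$$
X=\begin{pmatrix}1&3i&0\\-3i&1&0\\0&0&2\end{pmatrix},\qquad\text{so that}\qquad Y=\frac15\begin{pmatrix}6&12i&0\\-12i&6&0\\0&0&10\end{pmatrix}.
$$

Here $|X|^2=24$, $\mathrm{tr}X=4$, $\mathrm{tr}\,X^*X=-12$, $|Y|^2=92/5$ and $\mathrm{tr}\,X^\dagger Y=104/5$. Hence

$$
\bar q_0=\frac{24}5-\frac{22s}{15}.
$$

The dependence on $s$ cancels in the combination

$$
22\,\bar q_2+7\,\bar q_0=-\frac{52}5 .
$$

The same combination of squared norms is $22+7\cdot24=190$. Some trial field therefore has $q(h)/\|h\|^2\le-26/475+O(\eta)$. It decays exponentially, so it can be truncated to compact support with arbitrarily small error. Letting $\eta\to0$ and restoring the factor $\kappa^2/4$ completes the proof. ∎

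As a check, the isotropic condensate has $s=0$. For general $k$, the helicity-two expression is then $(|k|-2)^2-2$. It is negative for $2-\sqrt2<|k|<2+\sqrt2$, which is the known unstable band [13]. Inhomogeneity can switch off this trial mode, but only after the helicity-zero mode has become unstable.

### 2.3 Static fields without chiral imbalance

To control fields with $|B|\gg\kappa^2$ we also need the case $\kappa=0$. It extends the conclusion of Ref. [16] to fields on $\mathbb R^3$ that need not decay.

**Theorem 2.** *A bounded stable static solution on $\mathbb R^3$ with $\kappa=0$ has $B=0$.*

*Proof.* Suppose first that $DB=0$ and $B\ne0$. Then the $B_i$ commute, and in radial gauge they are constant. Some root of $\mathfrak{su}(N_c)$ feels a magnetic field of strength $\beta>0$. Its lowest Landau level with aligned spin has eigenvalue $\beta-2\beta<0$. This is the Nielsen–Olesen instability [18], so the field is not stable.

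For a general stable solution put $m=|B|^{1/2}$. We claim that there are $r,c>0$ such that, whenever $m(x)>0$,

$$
\int_{|z-x|<3r/m(x)}|DB|^2\ge c\,m(x)^3 . \tag{2.8}
$$

Otherwise, take counterexamples with $r=n$ and $c=1/n$. Choose $y$ by (2.4) and rescale about it so that $m(y)=1$. Compactness gives a stable limit with $DB=0$ and $|B(0)|=1$, which we have just excluded.

Next, stability gives $0\le q(\chi B)=\int\big(|\nabla\chi\times B|^2+6\chi^2d\big)$. Together with (2.3), as in Stern's argument, this implies

$$
\int\chi^2|DB|^2\le6\int|\nabla\chi|^2|B|^2. \tag{2.9}
$$

Let $E(R)=\int_{|x|<R}|B|^2$, and let $\beta\ge K/R^2$ with $K\ge9r^2$. Cover the set $\{|x|<R,\ |B|>\beta\}$ by the balls in (2.8). They lie inside $|x|<2R$, and each has volume at most $C\beta^{-3}$ times its integral of $|DB|^2$. The Vitali covering lemma and (2.9) give

$$
\mathrm{vol}\{|x|<R,\ |B|>\beta\}\le C\beta^{-3}R^{-2}E(4R).
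$$

Integrate against $2\beta\,d\beta$, using the volume of the whole ball for $\beta<K/R^2$. The result is

$$
E(R)\le \frac{CK^2}R+\frac CK\,E(4R).
$$

Choose $K$ so that $C/K\le1/128$ and iterate. The remainder vanishes because $E(R)=O(R^3)$, and we obtain $E(R)\le C/R$. Since $E$ is nondecreasing, it is zero. ∎

### 2.4 Final states with dynamical imbalance

We now let the homogeneous density $n_5$ respond through the anomaly, in a periodic box of volume $V=L^3$. Its free energy density $\phi$ obeys $\phi'=\mu_5$ and $0<\phi''\le3/(N_cN_fT^2)$. Without noise, the coupled system is the gradient flow of $\frac12\int|B|^2+g^2V\phi(n_5)$. The second variation is

$$
q(h)+\frac{g^2N_f^2\phi''}{16\pi^4V}\Big(\int(B_i,h_i)\Big)^2. \tag{2.10}
$$

**Theorem 3.** *If $L^2\ge3g^2N_f/(N_cT^2)$, every static state for which (2.10) is nonnegative satisfies $\kappa^2+\sup|B|\le C/L^2$.*

*Proof.* Otherwise there is a sequence of such states with $mL\to\infty$, where $m^2=\kappa^2+\sup|B|$. Rescale by $m$ about a maximum of $|B|$. The limit is a bounded solution on $\mathbb R^3$ with $\kappa^2+|B(0)|=1$. By Theorem 1 or 2 it is unstable.

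Far along the sequence we thus have perturbations with support of size $O(1/m)$ and $q(h)\le-c'm^2\|h\|^2$, for a fixed $c'>0$. For these, $\big(\int(B_i,h_i)\big)^2=O(m)\|h\|^2$. The extra term in (2.10) is therefore $O\big(m^2/(mL)\big)\|h\|^2$, which is too small to restore stability. ∎

A stable final state thus has $\mu_5=O(1/L)$ and *total* magnetic energy $O(1/L)$. An Abelian field storing an extensive helicity needs an energy at least of order $L^2$. In the non-Abelian theory the charge must go into the winding number, as the simulations of Ref. [9] indicated.

## 3 Lattice discretized effective theory

### 3.1 Langevin dynamics and topological charge on the lattice

We use a periodic cubic lattice of spacing $a$ and side $L$, with links $U$ and plaquettes $U_p$. Let $F_p=a^{-2}\log U_p$, taking a logarithm of smallest norm in $\mathfrak{su}(N_c)$. The Wilson energy, multiplied by $g^2$, is

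$$
\mathcal H=\frac2a\sum_p\mathrm{Re}\,\mathrm{tr}(1-U_p)\ \ge\ c\,a^3\sum_p|F_p|^2 .
$$

Tangent vectors are written as $\delta U=a\,hU$, with norm $\|h\|^2=a^3\sum|h|^2$. Gradients, divergences and dot products below refer to this metric on configuration space.

For the magnetic field $b$ on a link we use the eight-plaquette average of Ref. [5]. It is the mean of the Lie algebra parts of $a^{-2}U_p$, over the plaquettes perpendicular to the link that touch its ends, parallel transported to its base. Each plaquette enters eight such means, so $\|b\|^2\le2\mathcal H$.

In the time $\tau=t/\sigma_c$, Eq. (2.1) becomes the diffusion with generator

$$
\mathcal L=\theta\Delta+f\cdot\nabla,\qquad f=-\nabla\mathcal H+\kappa b .
$$

Configuration space is compact and connected. There is therefore a unique stationary density, which is smooth, positive and translation invariant.

The charge to which the imbalance couples is the lattice integral of $E\cdot B$, namely the Stratonovich integral

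$$
Q=\frac1{8\pi^2}\int b\circ dU .
$$

Its drift and its diffusion constant, the sphaleron rate, are

$$
v=\lim_{t\to\infty}\frac{\langle Q\rangle}{Vt},\qquad \Gamma=\lim_{t\to\infty}\frac{\langle Q^2\rangle-\langle Q\rangle^2}{Vt}.
$$

The field $b$ is not exactly a gradient. We write the Jacobian of $f$ as $J=S+J_-$, with $S$ symmetric and $J_-$ antisymmetric.

### 3.2 Unstable modes on the lattice

**Lemma 1.** *Consider lattice fields on cubes exhausting $\mathbb R^3$, with $a\to0$, $\kappa\to\kappa_\infty$, uniformly bounded $F$, and $\sup|f|\to0$. Along a subsequence and up to gauge, $A=a^{-1}\log U$ and $F$ converge locally uniformly to a bounded static solution with parameter $\kappa_\infty$. Moreover, $h\cdot Sh\to-q(h)$ for each smooth compactly supported $h$.*

*Proof.* In complete axial gauge each link is a product of $O(|x|/a)$ plaquettes, so $A$ is locally bounded. Covariant and ordinary differences of $F$ then differ by locally bounded terms.

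Regard $F$ as a vector $B$. The lattice Bianchi identity bounds its ordinary lattice divergence, and the bound on $f$ bounds its ordinary lattice curl. Its lattice Laplacian is therefore a sum of first differences of locally bounded functions. The first and second differences of the lattice Green function decay as $|x|^{-2}$ and $|x|^{-3}$ [19]. Localizing and convolving with it gives a uniform local Hölder bound on $B$. The axial gauge sums give the same bound for $A$.

The Arzelà–Ascoli theorem now supplies a limit. The Baker–Campbell–Hausdorff formula and summation by parts show that $B$ is the field strength of $A$ and that $D\times B=\kappa_\infty B$ holds weakly. The limit is smooth by the iteration in Sec. 2.1.

Finally, under $U\to e^{a\xi h}U$ the plaquette field changes to

$$
F_{ij}+\xi\,(D_ih_j-D_jh_i)+\xi^2[h_i,h_j]+o(1).
$$

The error is also $o(1)$ after two $\xi$ derivatives. Inserting this into $\mathcal H$ and $b$ gives (2.2). ∎

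**Lemma 2.** *There is $\delta>0$, depending only on $N_c$, with the following property. Suppose that $a\kappa\le\delta$, and that $a^2|F|\le\delta$ and $|f|\le\delta\kappa^3$ throughout a cube of side at least $1/(\delta\kappa)$. Then some $h\neq0$ supported in the cube satisfies*

$$
h\cdot Sh\ge\frac{\kappa^2}{74}\|h\|^2 .
$$

*Proof.* Take counterexamples with $\delta=1/n$. Apply (2.4) to $m=(\kappa^2+|F|)^{1/2}$, starting at the center of the cube, with $r=n/10$. Since $m\ge\kappa$, the resulting ball stays inside the cube.

Rescale so that $m(y)=1$. The new spacing tends to zero, because $a^2m^2=O(1/n)$. On balls of radius $n/10$ we have $|F|\le4$ and $|f|\le1/n$. Lemma 1 gives a limit with $\kappa_\infty^2+|B(0)|=1$. Theorem 1 or 2 provides a compactly supported $h$ with $q(h)<-\kappa_\infty^2\|h\|^2/74$. For large $n$, this $h$ contradicts the choice of the sequence. ∎

## 4 Drift and sphaleron rate at large imbalance

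### 4.1 Dissipation and diffusion

Let $\rho$ be the probability density with respect to normalized Haar measure. Define

$$
j=f-\theta\nabla\ln\rho,\qquad \Sigma=\langle\|j\|^2\rangle,\qquad w=\langle b\cdot j\rangle=8\pi^2\frac{d\langle Q\rangle}{d\tau}.
$$

The Fokker–Planck equation is $\partial_\tau\rho=-\mathrm{div}(\rho j)$. With $Z=\int e^{-\mathcal H/\theta}$, the excess free energy $\mathcal F=\langle\mathcal H+\theta\ln\rho\rangle+\theta\ln Z\ge0$ obeys

$$
\frac{d\mathcal F}{d\tau}=\langle j\cdot(\kappa b-j)\rangle=\kappa w-\Sigma . \tag{4.1}
$$

In the stationary state $\langle j\cdot\nabla\psi\rangle=0$ for every function $\psi$. Hence

$$
8\pi^2\sigma_c\kappa Vv=\kappa w=\Sigma=\langle\|f\|^2+\theta\,\mathrm{div}f\rangle. \tag{4.2}
$$

Two inequalities follow:

$$
v\le\frac{\kappa\langle\mathcal H\rangle}{4\pi^2\sigma_cV},\qquad \Gamma\ge\frac{\theta}{4\pi^2\kappa}\,v. \tag{4.3}
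$$

The first comes from $w^2\le\langle\|b\|^2\rangle\Sigma$ and $\|b\|^2\le2\mathcal H$.

The second is the thermodynamic uncertainty relation [20], whose short derivation we recall. Solve $\mathcal L\psi=w-b\cdot f-\theta\,\mathrm{div}\,b$, which is possible because the right side has zero mean. Then $8\pi^2Q+\psi-w\tau$ is a martingale. Since $\psi$ is bounded,

$$
64\pi^4\sigma_cV\Gamma=2\theta\langle\|b+\nabla\psi\|^2\rangle .
$$

Apply the Cauchy–Schwarz inequality to $w=\langle(b+\nabla\psi)\cdot j\rangle$ and use $\Sigma=\kappa w$.

These relations hold for general driven diffusions, and they allow $v$ to be exponentially small. Lemma 2 is what excludes this.

### 4.2 Bounds in arbitrary volume

**Theorem 4.** *There are constants $c,c_1>0$, depending only on $N_c$, such that the following holds whenever*

$$
a\kappa\le\delta,\qquad \kappa L\ge4/\delta,\qquad \varepsilon\le c\,(a\kappa)^{16}.
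$$

*(a) Start from thermal equilibrium at $\kappa=0$ and switch on $\kappa$ at $t=0$. Then, for every $t>0$,*

$$
\max_{t'\le t}\frac{\langle Q(t')\rangle}{V}\ge c\,\min\Big\{\frac{\theta\kappa^4}{\sigma_c}\,t,\ \frac{\kappa^2}a\Big\}.
$$

*(b) If the stationary state has $\langle\mathcal H\rangle/V\le c_1\kappa^3/a$, then*

$$
v\ge c\,\frac{\theta\kappa^4}{\sigma_c},\qquad \Gamma\ge c\,\frac{\theta^2\kappa^3}{\sigma_c}.
$$

The energy allowed in (b) diverges as $a\to0$. The hypothesis therefore holds on fine lattices whenever the instability saturates at a cutoff-independent energy density.

*Proof.* Set $\kappa=1$. We first show that every smooth, positive, translation invariant density satisfies

$$
\langle\mathcal H\rangle\le c_1V/a\quad\Longrightarrow\quad\Sigma\ge c\,\theta V. \tag{4.4}
$$

The mechanism is familiar from the Witten Laplacian [21]: near a saddle, each unstable direction contributes a term of order $\theta$.

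Choose at least $cV$ disjoint congruent cubes with side between $1/\delta$ and $2/\delta$. A plaquette with $a^2|F|>\delta$ costs an energy of at least $c/a$. For small $c_1$, each cube is therefore free of such plaquettes with probability at least $1/2$.

Fix one cube. Let $P$ project onto its links, and put $\Sigma_P=\langle\|Pj\|^2\rangle$ and $S_P=PSP$. For any vector field $u=Pu$, completing the square and integrating by parts gives

$$
\Sigma_P\ge\big\langle2u\cdot f-\|u\|^2+2\theta\,\mathrm{div}\,u\big\rangle. \tag{4.5}
$$

Use the orthonormal frame $e_\alpha$ of Lie derivatives on the links. It is divergence free, and $S_{\alpha\beta}=\frac12(e_\alpha f_\beta+e_\beta f_\alpha)$. The cube has $O(a^{-3})$ frame directions. Each $e_\alpha$ carries a factor $a^{-1/2}$, and $f_\alpha=O(a^{-3/2})$. Consequently $S_{\alpha\beta}=O(a^{-2})$. By locality, the matrix $e_\alpha S$ has a bounded number of nonzero entries, each $O(a^{-5/2})$.

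Let $\lambda=1/74$. We may assume $\Sigma_P\le\lambda\theta$, since otherwise this cube already has the required dissipation. The choice $u=Pf$ in (4.5) gives

$$
\langle\|Pf\|^2\rangle\le C\theta a^{-5}. \tag{4.6}
$$

Thus $|f|\le\delta$ throughout the cube, except with probability $C\theta a^{-8}$. By Lemma 2, $S_P$ has an eigenvalue at least $\lambda$ with probability at least $\frac12-C\theta a^{-8}$.

Now take $u=\Pi Pf$ with $\Pi=\varphi(S_P)$. Here $\varphi$ is a fixed smooth function with values in $[0,1]$, equal to zero on $(-\infty,0]$ and to one on $[\lambda,\infty)$. Then $2u\cdot f-\|u\|^2\ge0$, and

$$
\mathrm{div}\,u=\mathrm{tr}(\Pi S_P)+\sum_{\alpha,\beta}(e_\alpha\Pi_{\alpha\beta})f_\beta .
$$

The trace is nonnegative, and it is at least $\lambda$ on the event just described. In the Hilbert–Schmidt norm, $\|e_\alpha\Pi\|\le\sup|\varphi'|\,\|e_\alpha S_P\|$. The remaining sum is therefore at most $Ca^{-11/2}\|Pf\|$ in magnitude. With (4.6),

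$$
\Sigma_P\ge2\lambda\theta\Big(\frac12-C\theta a^{-8}-C\theta^{1/2}a^{-8}\Big)\ge\frac{\lambda\theta}2 ,
$$

where the last step uses $\theta\le ca^{16}$. Summing over cubes proves (4.4). Part (b) follows from (4.2) and (4.3).

For (a), integrate (4.1) from $\mathcal F(0)=0$:

$$
8\pi^2\langle Q(\tau)\rangle=\mathcal F(\tau)+\int_0^\tau\Sigma\,d\tau' .
$$

If the energy stays below $c_1V/a$, Eq. (4.4) gives the first alternative.

Otherwise, consider a time at which it exceeds this value. Jensen's inequality gives $\langle\ln\rho\rangle\ge0$. Restricting each link to within $\sqrt{\theta a}$ of the identity gives $\ln Z\ge-CVa^{-3}\ln[1/(\theta a)]$. At that time

$$
\mathcal F\ge \frac{c_1V}a-C\theta Va^{-3}\ln\frac1{\theta a}\ge\frac{c_1V}{2a},
$$

which gives the second alternative. ∎

### 4.3 The sharp exponent in a finite box

Theorem 4 counts only the dissipation needed to remain near a saddle. The fields actually leave the saddle in a logarithmic time, and this gives a stronger bound.

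**Theorem 5.** *Fix $M>0$ and $\kappa L\ge4/\delta$. For each sufficiently small $a\kappa$ there are $c',\varepsilon_0>0$, depending on $N_c$, $M$, $\kappa L$ and $a\kappa$, with the following property. If $\varepsilon\le\varepsilon_0$ and the stationary state has $\langle\mathcal H\rangle/V\le M\kappa^4$, then*

$$
\frac{c'\kappa^5}{\sigma_c\ln^2(1/\varepsilon)}\le v\le\frac{M\kappa^5}{4\pi^2\sigma_c},\qquad \Gamma\ge\frac{c'\theta\kappa^4}{\sigma_c\ln^2(1/\varepsilon)}.
$$

*Proof.* By (4.3), only the lower bound on $v$ needs proof. Set $\kappa=1$ and $\mathcal K=\{\mathcal H\le2MV\}$. This compact set has probability at least $1/2$.

We first show that at every zero of $f$ in $\mathcal K$, the Jacobian $J$ has an eigenvalue with positive real part. This needs care because $J$ is not symmetric. In Steps 1–3, constants may depend on $M$ and $L$, but not on $a$.

*Step 1: the field is bounded.* On $\mathcal K$ we have $a^2|F|\le C\sqrt a$. Lemma 2 therefore shows that, for small $a$, $S$ has an eigenvalue at least $\lambda=1/74$ at each zero.

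Also $|F|\le C$ at these zeros. If not, rescale a sequence of them by $m=\sup|F|^{1/2}\to\infty$ about the maximum. The energy is divided by $m$. Lemma 1 then gives a smooth limit with zero energy and $|B(0)|=1$, which is impossible.

*Step 2: the antisymmetric part is small.* The matrix $J_-$ comes only from $b$, and it is local and gauge covariant. At $U=1$ the linearization of $b$ has the Hermitian symbol

$$
\Big(\prod_i\cos\frac{ak_i}2\Big)\,i\hat k\times,\qquad \hat k_i=\frac2a\sin\frac{ak_i}2 ,
$$

so $J_-$ vanishes there. Locally the links can be gauged to within $Ca^2$ of the identity, and the entries of $\nabla b$ carry a factor $a^{-1}$. Hence $\|J_-\|\le Ca$.

*Step 3: an unstable eigenvalue survives.* Let $\nabla_U$, $\mathrm{curl}_U$ and $\mathrm{div}_U$ denote covariant lattice differences in space. The same local expansion about the identity gives

$$
h\cdot Sh\le-\tfrac12\|\mathrm{curl}_Uh\|^2+C\|h\|^2 .
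$$

Commutators of covariant differences are $O(F)$, so summation by parts gives

$$
\|\nabla_Uh\|^2\le\|\mathrm{curl}_Uh\|^2+\|\mathrm{div}_Uh\|^2+C\|h\|^2 .
$$

Let $\mathcal E$ be the span of the eigenvectors of $S$ with eigenvalue at least $\lambda/2$. At a zero of $f$, $J$ annihilates gauge directions, so $S$ is $O(a)$ on them. For $0\neq h\in\mathcal E$, the part $h_\perp$ orthogonal to the gauge directions thus satisfies $h_\perp\cdot Sh_\perp>0$. It also satisfies $\mathrm{div}_Uh_\perp=0$.

It follows that $h\mapsto h_\perp$ is injective on $\mathcal E$, and that $\|\nabla_Uh_\perp\|^2\le C\|h_\perp\|^2$. The min–max principle gives

$$
\dim\mathcal E\le e^C\,\mathrm{tr}\,e^{-\nabla_U^\dagger\nabla_U}\le C .
$$

The last step uses the random walk expansion of the trace. Parallel transporters are unitary, so the trace is bounded by its free value.

There is therefore a point $\nu\in(\lambda/2,\lambda)$ at distance at least $c$ from the spectrum of $S$. For small $a$ and $0\le\xi\le1$, no eigenvalue of $S+\xi J_-$ lies on the line $\mathrm{Re}\,z=\nu$. The number of eigenvalues to its right is then independent of $\xi$, and it is nonzero at $\xi=0$. This proves the claim about $J$.

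*Step 4: escape from the zeros.* From now on $a$ is fixed, and constants may depend on it. We adapt the standard analysis of noisy escape from unstable equilibria [22].

By the center-stable manifold theorem [23], each zero lies on a locally invariant $C^3$ manifold. This manifold is tangent to the generalized eigenspaces of $J$ with nonpositive real part. Choose local coordinates $(y,z)$ in which it is the set $y=0$. Invariance gives $f^y=(J_u+o(1))\,y$, where $J_u$ is the unstable block. For a suitable Euclidean norm on $y$, in a small neighborhood of the zero,

$$
f\cdot\nabla|y|^2\ge c|y|^2,\qquad \Delta|y|^2\ge c,\qquad \big\|\nabla|y|^2\big\|^2\le C|y|^2 .
$$

Put $\Phi=\ln(|y|^2+K\theta)$. For a large fixed $K$,

$$
\mathcal L\Phi\ge\frac{(c-C/K)|y|^2+c\theta}{|y|^2+K\theta}\ge c_2>0 .
$$

Let $\psi\ge0$ be a smooth cutoff supported in this neighborhood and equal to one near the zero. Stationarity gives

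$$
0=\langle\mathcal L(\psi\Phi)\rangle=\langle\psi\,\mathcal L\Phi+\Phi\,\mathcal L\psi+2\theta\nabla\psi\cdot\nabla\Phi\rangle .
$$

We have $|\Phi|\le C\ln(1/\theta)$, $|\mathcal L\psi|\le C(\|f\|+\theta)$ and $\theta\|\nabla\Phi\|\le C\sqrt\theta$. Therefore

$$
\langle\psi\rangle\le C\ln(1/\theta)\,\langle\|f\|\rangle+C\sqrt\theta .
$$

Finitely many open sets on which such a cutoff equals one cover the zeros in $\mathcal K$. On the rest of $\mathcal K$ we have $\|f\|\ge c$. Adding these contributions gives

$$
\tfrac12\le C\ln(1/\theta)\,\langle\|f\|\rangle+C\sqrt\theta .
$$

For small $\theta$ this implies $\langle\|f\|^2\rangle\ge c/\ln^2(1/\theta)$. The term $\theta\langle\mathrm{div}f\rangle$ in (4.2) is $O(\theta)$, so the bound on $v$ follows. ∎

## 5 Discussion and conclusion

Two questions were posed in Ref. [6]: how the instability saturates, and what becomes of the imbalance. Theorem 1 shows that in infinite volume the saturated state cannot be a stable static condensate of any shape. Theorem 3 shows that every linearly stable endpoint of the noiseless coupled system has lost its imbalance and its field energy as $L\to\infty$.

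The rate bounds can be compared with earlier laws by dimensional analysis. Both $\sigma_cv/\kappa^5$ and $\sigma_c\Gamma/\kappa^5$ depend only on $\varepsilon$, $a\kappa$ and $\kappa L$. For $\mu_5\gg T$ we have $n_5\propto\kappa^3$. At fixed $T$ and $\sigma_c$, the laws then translate as follows, with the last two columns subject to the energy hypotheses of the theorems.

| | Linear response | Linear in $n_5$ [6], extrapolated | Theorem 4 | Theorem 5 |
|---|---|---|---|---|
| $\sigma_cv/\kappa^5$ | $\propto\varepsilon^4$ | $\propto\varepsilon^2$ | $\gtrsim\varepsilon$ | between $c'/\ln^2(1/\varepsilon)$ and $M/4\pi^2$ |
| $\sigma_c\Gamma/\kappa^5$ | $\propto\varepsilon^5$ | $\propto\varepsilon^2$ | $\gtrsim\varepsilon^2$ | $\gtrsim\varepsilon/\ln^2(1/\varepsilon)$ |

The linear rise of the sphaleron rate seen in Ref. [6] thus becomes a lower bound, with a constant independent of cutoff and volume. The drift must grow faster than linearly in $n_5$. In a finite box, its exponent is the value $5/3$ obtained by treating $\kappa$ as the only scale, and the sphaleron rate is superlinear as well. These asymptotic statements do not conflict with a linear fit over a finite range. They do exclude, within the Langevin theory and under our hypotheses, an asymptotically linear, sublinear or quadratic dependence of the drift on $\mu_5$, such as the trial responses of Ref. [12].

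The results have the following limits.

- We have not proved that the energy saturates. Theorems 4(b) and 5 assume it, while Theorems 1–3 and 4(a) do not.
- The rate bounds take the noise to be weak at fixed $a\kappa$. We have not exchanged this limit with the continuum limit, and the lower bound in Theorem 5 is not uniform in the volume or spacing. The lower-bound constants and the exponent 16 in Theorem 4 are not suitable for numerical estimates.
- The rates refer to the overdamped equation (2.1) and the local charge $Q$. Ref. [6] retained the term $D_tE$ and measured a cooled charge. Theorem 1 applies equally with that term, since an eigenvalue $-\lambda<0$ of $\mathsf L$ gives a growing solution of $\omega^2+\sigma_c\omega=\lambda$.
- Equation (2.1) describes a real plasma only at leading logarithmic order, with $\kappa$ below the color damping rate. In applications, $\sigma_c$ also depends on $\mu_5$.

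A natural next step is to establish saturation itself and to determine whether $\sigma_cv/\kappa^5$ tends to a nonzero constant in infinite volume. That constant could be measured in a simulation without noise.
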